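\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[lmargin=32mm,rmargin=32mm,tmargin=30mm,bmargin=30mm]{geometry}
\renewcommand{\baselinestretch}{1.15}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\Oh}[1]{\mathcal{O}(#1)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{Nonrepetitive Colouring of Walks in Graphs of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex colouring of a graph is \emph{nonrepetitive on walks} if the two halves of a walk receive the same sequence of colours only when they are the same sequence of vertices. We prove that every graph with maximum degree $\Delta$ has such a colouring with $\Delta^{O(1)}$ colours. No bound in terms of $\Delta$ alone was known, and this answers a question of Bar\'at and Wood. If the graph also has treewidth $k$, we show that $O(\sqrt{k}\,\Delta+k\log\Delta)$ colours suffice, which is best possible up to a constant factor whenever $k\leq(\Delta/\log\Delta)^2$. The best previous bound was $O(\min\{4^kk\Delta,k^2\Delta^2\})$. For colourings that are nonrepetitive on paths, we improve the bound $O(k\Delta)$ of Bar\'at and Wood to $O(k\log\Delta)$.
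\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

Graphs in this paper are finite and simple. We write $[t]$ for $\{1,\dots,t\}$, and logarithms are binary. Given a colouring of the vertices of a graph $G$, a walk $v_1,\dots,v_{2t}$ is \emph{repetitively coloured} if $v_i$ and $v_{t+i}$ have the same colour for each $i\in[t]$. The walk is \emph{boring} if $v_i=v_{t+i}$ for each $i\in[t]$. The colouring is \emph{nonrepetitive on paths} if no path is repetitively coloured, and \emph{nonrepetitive on walks} if every repetitively coloured walk is boring. The least numbers of colours in such colourings are denoted by $\pi(G)$ and $\sigma(G)$ respectively, so
\[
\chi(G)\leq\pi(G)\leq\sigma(G).
\]
We write $\pi(\Delta)$ and $\sigma(\Delta)$ for the suprema of these parameters over all graphs with maximum degree at most $\Delta$.

The subject begins with Thue \cite{Thue}, who showed that $\pi(P)\leq3$ for every path $P$. A lemma of K\"undgen and Pelsmajer \cite{KP} gives $\sigma(P)\leq4$. Alon, Grytczuk, Ha{\l}uszczak and Riordan \cite{AGHR} used the Lov\'asz Local Lemma to show that $\pi(\Delta)=\Oh{\Delta^2}$, and Dujmovi\'c, Joret, Kozik and Wood \cite{DJKW} sharpened this to $(1+o(1))\Delta^2$. See Wood \cite{Survey} for a survey.

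Much less is known about walks. Bar\'at and Wood \cite{BW} asked whether $\sigma(\Delta)$ is finite. They showed that $\sigma(2)\leq5$ (the value for each cycle was later found in \cite{BLS}), and that a positive answer would follow from a conjecture about the length of repetitively coloured walks. The question is listed as open in \cite{Survey}.

In Section~\ref{sec:Bounded} we answer it, without using that conjecture, by proving that
\begin{equation}
\label{eq:Degree}
\sigma(\Delta)\leq\Delta^{\Oh{1}}.
\end{equation}

In Section~\ref{sec:Treewidth} we consider graphs $G$ with treewidth $k$ and maximum degree $\Delta$. Here $\pi(G)$ is bounded in terms of $k$ alone \cite{BV,KP}; in fact $\pi(G)\leq4^k$ \cite{KP}. Bar\'at and Wood \cite{BW} proved that $\pi(G)=\Oh{k\Delta}$ and $\sigma(G)=\Oh{k\Delta^3}$, and the survey \cite{Survey} gives $\sigma(G)=\Oh{\min\{4^kk\Delta,k^2\Delta^2\}}$. We prove that
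\begin{equation}
\label{eq:Treewidth}
\pi(G)=\Oh{k\log\Delta}\qquad\text{and}\qquad\sigma(G)=\Oh{\sqrt{k}\,\Delta+k\log\Delta}.
\end{equation}

In Section~\ref{sec:Lower} we show that the second bound in \eqref{eq:Treewidth} is tight for $k\leq(\Delta/\log\Delta)^2$, and that $\sigma(\Delta)=\Omega(\Delta^2)$. We do not determine the best exponent in \eqref{eq:Degree}; the one we obtain is very large.

\section{$\sigma(\Delta)$ is Bounded}
\label{sec:Bounded}

A colouring of $G$ is \emph{distance-$2$} if distinct vertices at distance at most $2$ get different colours; that is, if it properly colours the square $G^2$. We use two elementary facts.

\begin{lemma}[\cite{BW}]
\label{lem:DistanceTwo}
Every colouring that is nonrepetitive on walks is distance-$2$. Under a distance-$2$ colouring, a repetitively coloured walk $v_1,\dots,v_{2t}$ with $v_i=v_{t+i}$ for some $i\in[t]$ is boring.
\end{lemma}

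The following is our main result.

\begin{theorem}
\label{thm:Degree}
For every $\Delta\geq2$, every graph $G$ with maximum degree at most $\Delta$ satisfies $\sigma(G)\leq\Delta^{3\cdot10^7}$.
\end{theorem}

The argument of \cite{AGHR} fails for walks because a long walk can have few distinct vertices, and is then too likely to be repetitively coloured. So we do not count walks. From one half of a repetitively coloured walk we select a thin set of vertices, the core of a `frame'. We show that the colouring of the core belongs to a short list that is determined by the other colours. (Recovering erased colours from the remaining ones is familiar from entropy compression \cite{DJKW}.) To compile the list we must locate the partners of the core in the other half of the walk, and the route to them may depend on the erased colours. We guess these colours along the way, by the same construction at a smaller scale with the two halves exchanged. The Local Lemma ensures that the places where such guessing is expensive form small clusters.

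For the rest of this section, fix $\Delta\geq2$. All graphs have maximum degree at most $\Delta$, and all colours are taken from $[c]$, where
\[
c:=\Delta^{3\cdot10^7}\qquad\text{and}\qquad\nu:=c^{-1/2}.
\]
Let $N_a(S)$ be the set of vertices at distance at most $a$ from a vertex or set $S$. Thus $|N_a(v)|\leq\Delta^{a+1}$. An integer $d\geq0$ is \emph{small} if $d<10^4$, and is \emph{large} otherwise. Whenever a large $d$ is under discussion, put
\begin{gather*}
\ell:=\lfloor\sqrt d\rfloor,\qquad m:=\lfloor\tfrac12(d-\ell-1)\rfloor,\\
n:=\Delta^{6\ell},\qquad R:=\Delta^{18\ell},\qquad b:=\Delta^{130\ell},\qquad T:=\Delta^{150\ell}.
\end{gather*}
Then $\ell\geq100$ and $4d^4\leq2^\ell$. Let $r(d):=5\ell$ if $d$ is large, and $r(d):=0$ if $d$ is small. The function $r$ is nondecreasing, and $r(d)\leq d$.

We define a \emph{frame} $F$ of \emph{order} $d$ in a graph, with its \emph{core} $U(F)$ and its \emph{cost} $Q(F)$, by induction on $d$. A frame of small order is a single vertex $x$; its core is $\{x\}$ and its cost is $1$. A frame of large order $d$ is a sequence $F=(F_1,\dots,F_p)$ of frames, called its \emph{parts}, such that:
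\begin{itemize}
\item[(F1)] either there are exactly $d$ parts, all of order $\ell$, or there are two parts of order $m$ and fewer than $d$ further parts, all of order $\ell$;
\item[(F2)] the cores of distinct parts are at distance greater than $\ell$;
\item[(F3)] joining two parts whenever their cores are at distance at most $9\ell$ gives a connected graph.
\end{itemize}
Its core and cost are
\[
U(F):=\bigcup_{i=1}^pU(F_i)\qquad\text{and}\qquad Q(F):=\prod_{i=1}^p\bigl(T\cdot Q(F_i)\bigr).
\]
Whether $F$ is a frame of order $d$ depends only on the subgraph induced by $N_{r(d)}(U(F))$.

A set of vertices is \emph{sparse} if, for every integer $a\geq1$, each of its subsets with pairwise distances at most $a$ has at most $a^6$ elements.

\begin{lemma}
\label{lem:Frames}
Let $F$ be a frame of order $d$, and let $v$ be a vertex.
\begin{itemize}
\item[(a)] $U(F)$ is sparse, and $|U(F)|\leq d^3$ if $d\geq1$.
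\item[(b)] $Q(F)\leq c^{|U(F)|/8}\Delta^{-300d}$.
\item[(c)] $\sum_J1/Q(J)\leq1$, where $J$ ranges over the frames of order $d$ with $v\in U(J)$.
\item[(d)] $\sum_JQ(J)^2(2\nu)^{|U(J)|}\leq c^{-1/16}\Delta^{-900d}$, with $J$ as in \textup{(c)}.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (a)--(c) by induction on $d$. Parts (a) and (c) are trivial for small $d$.

(a) For large $d$ we have $|U(F)|\leq2m^3+d\ell^3\leq d^3$. Let $Z\subseteq U(F)$ have pairwise distances at most $a$. If $a\leq\ell$, then $Z$ lies in the core of one part by (F2), and induction applies. Otherwise $d<a^2$, so $|Z|\leq d^3\leq a^6$.

(b) We prove the stronger bound $Q(F)\leq c^{|U(F)|/8}\Delta^{-s(d)}$, where $s(d):=300(d+10\sqrt d)$. For small $d$ this holds because $\Delta^{s(d)}\leq c^{1/8}$. Let $d$ be large. By induction, a part $F_i$ of order $\ell$ satisfies $T\cdot Q(F_i)\leq c^{|U(F_i)|/8}\Delta^{-150\ell}$. If there are $d$ such parts, then we are done since $150\ell d\geq s(d)$. Otherwise there are two parts of order $m$, and it suffices to check that $2s(m)-300\ell\geq s(d)$. Since $2m\geq d-\ell-2$ and $\sqrt m\geq0.7\sqrt d$,
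\[
2(m+10\sqrt m)-\ell\;\geq\;d-2\ell-2+14\sqrt d\;\geq\;d+10\sqrt d,
\]
as required.

(c) Let $d$ be large, and consider the frames with $p$ parts. By (F3), the parts can be listed so that the first core contains $v$ and every later core is within distance $9\ell$ of an earlier one. Choose the parts in this order. For each part there are at most $d+1$ choices for its position in the frame, two choices for its order, and $d^3\Delta^{9\ell+1}$ choices for a vertex of its core that is $v$ or is within distance $9\ell$ of an earlier core. Given these, the reciprocal costs of the possible parts sum to at most $1$, by induction. So the sum in (c) is at most $\sum_{p\geq1}\theta^p$, where $\theta:=2(d+1)d^3\Delta^{9\ell+1}/T\leq\frac12$.

(d) By (b), $Q(J)^3(2\nu)^{|U(J)|}\leq(2c^{-1/8})^{|U(J)|}\Delta^{-900d}\leq c^{-1/16}\Delta^{-900d}$. Now apply (c).
\end{proof}

Let $A$ and $H$ be disjoint coloured graphs. Consider the pairs $(x,y)\in V(A)\times V(H)$ in which $x$ and $y$ have the same colour, and say that $(x,y)$ and $(x',y')$ are adjacent if $xx'\in E(A)$ and $yy'\in E(H)$. A \emph{twinning} is a nonempty connected set $\Gamma$ of such pairs. Its projections $\Gamma_A$ and $\Gamma_H$ induce connected subgraphs of $A$ and $H$. For example, the two halves of a repetitively coloured walk in $G$ form a twinning between two copies of $G$.

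A twinning $\Gamma$ \emph{realises} a frame $F$ of small order in $A$ if $\Gamma$ is a single pair and $\Gamma_A=U(F)$. It \emph{realises} a frame $F$ of large order in $A$ if $\Gamma_A\subseteq N_{4\ell}(U(F))$ and each part of $F$ is realised by a twinning contained in $\Gamma$. In both cases $U(F)\subseteq\Gamma_A$. These definitions, and the next lemma, apply equally with $A$ and $H$ exchanged.

\begin{lemma}
\label{lem:Realise}
Let $(x,y)$ be a pair in a twinning $\Gamma$, and suppose that some vertex of $\Gamma_A$ is at distance at least $d$ from $x$. Then there is a twinning $\Gamma'$ with $(x,y)\in\Gamma'\subseteq\Gamma$ and $\Gamma'_A\subseteq N_d(x)$ that realises a frame of order $d$ in $A$.
\end{lemma}

\begin{proof}
We use induction on $d$. For small $d$, take $\Gamma':=\{(x,y)\}$. For large $d$, let $W$ be a path in $\Gamma$ that starts at $(x,y)$ and stops at the first pair $(x',y')$ with $\dist(x,x')=d$. Say a set of vertices is \emph{scattered} if its pairwise distances exceed $3\ell$.

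Suppose that $W_A$ contains a scattered set of size $d$. Let $\Gamma'$ be the shortest initial segment of $W$ for which $\Gamma'_A$ contains such a set $Z$. Then $\Gamma'_A$ has no larger scattered set, so $\Gamma'_A\subseteq N_{3\ell}(Z)$. By induction, for each $z\in Z$ some twinning contained in $\Gamma'$ realises a frame of order $\ell$ with core in $N_\ell(z)$. Take these $d$ frames as the parts.

Otherwise let $\Gamma':=W$. By induction, twinnings contained in $W$ realise frames $F_1$ and $F_2$ of order $m$ with cores in $N_m(x)$ and $N_m(x')$. These cores are at distance at least $d-2m>\ell$. Let $Z$ be a maximal scattered subset of $W_A\setminus N_{3\ell}(U(F_1)\cup U(F_2))$, so $|Z|<d$. Take as the parts $F_1$, $F_2$, and one frame of order $\ell$ for each $z\in Z$, obtained as before.

In both cases (F1) and (F2) hold, the cores of the parts lie in $\Gamma'_A$, and each vertex of $\Gamma'_A$ is within distance $4\ell$ of one of them. Since $\Gamma'_A$ is connected and $8\ell+1\leq9\ell$, (F3) holds too. So the parts form a frame that $\Gamma'$ realises.
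\end{proof}

We now construct the lists. The uncoloured vertices of a partial colouring are called \emph{holes}. A \emph{guess} is a colouring of some set of holes. A guess that colours $j$ holes has \emph{weight} $\nu^j$, and the weight of a set of guesses is the sum of their weights. An \emph{instance} of order $d$ is a tuple $(F,A;\,y,\Lambda,H;\,\alpha)$, where $A$ and $H$ are disjoint graphs, $F$ is a frame of order $d$ in $A$, $y\in\Lambda\subseteq V(H)$, and $\alpha$ is a partial colouring of $A\cup H$. To each instance we assign a set of guesses $L(F,A;\,y,\Lambda,H;\,\alpha)$, its \emph{list}, with the following properties.
\begin{itemize}
\item[(L1)] Each guess in the list colours every hole in $U(F)$, and colours no vertex outside $N_{r(d)}(U(F)\cup\Lambda)$.
\item[(L2)] The list has weight at most $Q(F)$.
\item[(L3)] The list is unchanged if vertices outside $N_{r(d)}(U(F)\cup\Lambda)$ are deleted, and isomorphic instances have corresponding lists.
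\end{itemize}
The list is meant to contain a correct guess whenever $F$ is realised by a twinning $\Gamma$ with $y\in\Gamma_H\subseteq\Lambda$. Lemma~\ref{lem:Correct} shows this for a suitable colouring.

Let $d$ be small and $U(F)=\{x\}$. If $x$ is not a hole, the list contains only the empty guess. If $x$ is a hole and $y$ is not, it contains only the guess that gives $x$ the colour $\alpha(y)$. If both are holes, it contains the $c$ guesses that give $x$ and $y$ a common colour. The weight is $1$, $\nu$ or $c\nu^2=1$, so (L1)--(L3) hold.

Now let $d$ be large, and assume that lists satisfying (L1)--(L3) are defined for all smaller orders. A \emph{context} of order $d$ is a triple $D=(B,\Omega,\beta)$, where $B$ is a graph with at most $n$ vertices, $\Omega\subseteq V(B)$, and $\beta$ is a partial colouring of $B$. Let $H$ be a graph disjoint from $B$, with a partial colouring $\gamma$. Let $J$ be a frame of order $\ell$ in $H$ such that $N_\ell(U(J))$ has no hole. Obtain $\gamma'$ from $\gamma$ by uncolouring $U(J)$, and put
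\[
L^+(J):=\bigcup_{x\in\Omega}L(J,H;\,x,\Omega,B;\,\gamma'\cup\beta).
\]
This set has weight at most $nQ(J)$. Each of its guesses colours $U(J)$, possibly some holes of $B$, and nothing else. Take the guesses in $L^+(J)$ that agree with $\gamma$ on $U(J)$, and let $M(J)$ be the set of their restrictions to $B$. The frame $J$ is \emph{$D$-suspicious} if
\[
\text{the weight of $M(J)$ exceeds }\frac{1}{T\cdot Q(J)}.
\]
A vertex $w$ of $H$ is \emph{$D$-suspicious} if $N_{2\ell}(w)$ has no hole and $N_\ell(w)$ contains the core of a $D$-suspicious frame. By (L3), this depends only on $D$ and the coloured subgraph induced by $N_{2\ell}(w)$.

Consider an instance $(F,A;\,y,\Lambda,H;\,\alpha)$ of order $d$, where $F=(F_1,\dots,F_p)$. Its list is produced by the following nondeterministic procedure. A \emph{state} consists of a partial colouring $\gamma$ of $A\cup H$, a vertex $z\in\Lambda$ and a counter $i$. Initially $\gamma=\alpha$, $z=y$ and $i=1$. In a given state, let
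\[
B:=A[N_{5\ell}(U(F))],\qquad\Omega:=N_{4\ell}(U(F)),\qquad D(\gamma):=(B,\Omega,\gamma|_B).
\]
Then $D(\gamma)$ is a context, since $|V(B)|\leq d^3\Delta^{5\ell+1}\leq n$. Call a vertex of $\Lambda$ \emph{free} if it is $D(\gamma)$-suspicious, or is within distance $2\ell$ of $y$ or of a hole of $\gamma$ in $H$. Let $Z$ be the set of vertices that can be reached from $z$ by a path in $H[\Lambda]$ that has at most $R$ vertices and whose internal vertices are all free. If $|Z|>b$, the run stops with no output. Otherwise choose $w\in Z$ and make one of two moves.
\begin{itemize}
\item[(M1)] Provided $w$ is not free, choose a frame $J$ of order $\ell$ with core in $N_\ell(w)$, and extend $\gamma$ by a guess in $M(J)$, formed with the context $D(\gamma)$.
\item[(M2)] Extend $\gamma$ by a guess in $L(F_i,A;\,w,\Lambda,H;\,\gamma)$, and increase $i$ by one.
\end{itemize}
Then replace $z$ by $w$ and repeat. When $i$ reaches $p+1$, output the union of the guesses made. The list of the instance is the set of all possible outputs.

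\begin{lemma}
\label{lem:Lists}
This list satisfies \textup{(L1)--(L3)}.
\end{lemma}

\begin{proof}
The move (M2) with counter $i$ colours the remaining holes of $U(F_i)$. Apart from calling lists of smaller order, the procedure reads and colours only vertices of $B$ and $N_{2\ell}(\Lambda)$. Since $r$ is nondecreasing, (L1) and (L3) follow by induction.

For (L2), fix a state with $|Z|\leq b$. The frame $J$ in (M1) is not $D(\gamma)$-suspicious, because $w$ is not free. So by Lemma~\ref{lem:Frames}(c), the guesses in all available moves (M1) have total weight at most $b\Delta^{\ell+1}/T\leq\frac12$. Those in all available moves (M2) have total weight at most $bQ(F_i)$. The weight of an output is the product of the weights of the guesses made in its run. Summing over the number $j$ of moves (M1) made at each value of the counter, the list has weight at most
\[
\prod_{i=1}^p\Bigl(\sum_{j\geq0}2^{-j}\Bigr)\,b\,Q(F_i)\;\leq\;\prod_{i=1}^p\bigl(T\cdot Q(F_i)\bigr)\;=\;Q(F).\qedhere
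\]
\end{proof}

The colouring is obtained from the lopsided form of the Lov\'asz Local Lemma \cite{ES}; see also \cite[Chapter~5]{AS}. It states the following. Let $\A$ be a finite family of events, and for each $E\in\A$ let $\D(E)\subseteq\A$ and $x_E\in[0,1)$. Suppose that each $E$ has probability at most $x_E\prod_{E'\in\D(E)}(1-x_{E'})$, conditional on the non-occurrence of any set of events outside $\D(E)$. Then with positive probability no event of $\A$ occurs. We use it in this form.

\begin{lemma}
\label{lem:LLL}
Colour the vertices of $G$ independently at random, and let $\A$ be a finite family of events. For each $E\in\A$, let $\emptyset\neq S(E)\subseteq\var(E)\subseteq V(G)$. Suppose that $E$ is determined by the colours on $\var(E)$, and has probability at most $p(E)$ conditional on any colouring of $V(G)\setminus S(E)$. If
\begin{equation}
\label{eq:LLL}
\sum_{E\,:\,v\in\var(E)}2^{|S(E)|}p(E)\;\leq\;\tfrac12
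\end{equation}
for every vertex $v$, then with positive probability no event of $\A$ occurs.
\end{lemma}

\begin{proof}
Let $x_E:=2^{|S(E)|}p(E)$ and $\D(E):=\{E':\var(E')\cap S(E)\neq\emptyset\}$. The events outside $\D(E)$ are determined by the colours outside $S(E)$, so conditioning on them leaves $E$ with probability at most $p(E)$. By \eqref{eq:LLL}, $\prod_{E'\in\D(E)}(1-x_{E'})\geq2^{-|S(E)|}$.
\end{proof}

To bound the clusters in the next lemma we count connected sets of well separated vertices, as Beck \cite{Beck} and Alon \cite{Alon} did in their work on the Local Lemma.

\begin{lemma}
\label{lem:Good}
Every graph $G$ has a colouring $\phi$ with the following properties.
\begin{itemize}
\item[(G1)] For every large $d\leq|V(G)|$ and every context $D$ of order $d$, each connected set of $D$-suspicious vertices of $G$ has fewer than $R$ elements.
\item[(G2)] Suppose that $3d<\dist(x,y)\leq3d+3$, and that $F$ is a frame of order $d$ with core in $N_d(x)$. Let $A$ and $H$ be disjoint copies of $G$. Let $\alpha$ be $\phi$ on both copies, except that $U(F)$ is uncoloured in $A$. Then $\phi|_{U(F)}\notin L(F,A;\,y,N_d(y),H;\,\alpha)$.
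\end{itemize}
\end{lemma}

\begin{proof}
Choose $\phi$ uniformly at random. We apply Lemma~\ref{lem:LLL} to two kinds of event, and show that each kind contributes at most $\frac14$ to the sum in \eqref{eq:LLL}. Fix the vertex $v$.

For (G1), let $d\leq|V(G)|$ be large and put $q:=\Delta^{13\ell}$. A \emph{chain} is a set $W$ of $q$ vertices, pairwise at distance greater than $4\ell$, that becomes connected when vertices at distance $4\ell+1$ are joined. Since $R\geq q\Delta^{4\ell+1}$, every connected set of at least $R$ vertices contains a chain, which can be found greedily. For each context $D$ of order $d$ (up to isomorphism), each chain $W$, and each choice of frames $J_w$ of order $\ell$ with $U(J_w)\subseteq N_\ell(w)$ for $w\in W$, let $E$ be the event that every $J_w$ is $D$-suspicious. If none of these events occurs, then (G1) holds. Put $\var(E):=N_{2\ell}(W)$ and $S(E):=\bigcup_wU(J_w)$.

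Consider one frame $J$, let $u:=|U(J)|$, and fix all colours outside $U(J)$. This determines $L^+(J)$. Each guess in $L^+(J)$ agrees with $\phi$ on $U(J)$ with probability $c^{-u}$, and restricting it to $B$ multiplies its weight by $\nu^{-u}$. So the expected weight of $M(J)$ is at most $c^{-u}\nu^{-u}nQ(J)=\nu^unQ(J)$. By Markov's inequality, $J$ is $D$-suspicious with probability at most $nTQ(J)^2\nu^u$. The balls $N_{2\ell}(w)$ for $w\in W$ are disjoint, so we may take
\[
p(E):=\prod_{w\in W}nTQ(J_w)^2\nu^{|U(J_w)|}.
\]
By Lemma~\ref{lem:Frames}(d), for fixed $D$ and $W$ the sum of $2^{|S(E)|}p(E)$ over all choices of the frames is at most
\[
\bigl(\Delta^{\ell+1}\,nT\,c^{-1/16}\Delta^{-900\ell}\bigr)^q\;\leq\;\bigl(c^{-1/16}\Delta^{-700\ell}\bigr)^q.
\]
At most $(q\Delta^{4\ell+2})^q\leq\Delta^{18\ell q}$ chains $W$ satisfy $v\in N_{2\ell}(W)$. The number of contexts is at most $(n+1)2^{n^2}(2c+2)^n\leq c^{3n^2}$. Since $q\geq64n^2$, the events for this $d$ contribute at most $c^{3n^2-q/16}\leq c^{-n^2}\leq2^{-d}$. The total over all large $d$ is less than $\frac14$.

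For each $d$, $x$, $y$ and $F$ as in (G2), let $E$ be the event that (G2) fails for them. By (L3) we may put $\var(E):=N_{2d}(x)\cup N_{2d}(y)$ and $S(E):=U(F)$. Since $\dist(x,y)>3d$, the set $U(F)$ is disjoint from $N_{2d}(y)$, so the list does not depend on $\phi|_{U(F)}$. By (L1) and (L2), the list consists of at most $Q(F)\nu^{-|U(F)|}$ colourings of $U(F)$. So we may take $p(E):=Q(F)\nu^{|U(F)|}$. If $v\in\var(E)$, then $x\in N_{5d+3}(v)$ and $y\in N_{3d+3}(x)$. By Lemma~\ref{lem:Frames}(d), these events contribute at most
\[
\sum_{d\geq0}\Delta^{5d+4}\,\Delta^{3d+4}\,\Delta^{d+1}\,c^{-1/16}\Delta^{-900d}\;\leq\;2\Delta^9c^{-1/16}\;\leq\;\tfrac14.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:Correct}
Let $\phi$ be a colouring of $G$ that satisfies \textup{(G1)}, and let $A$ and $H$ be disjoint copies of $G$, both coloured by $\phi$. Let $(F,A;\,y,\Lambda,H;\,\alpha)$ be an instance of order $d\leq|V(G)|$, in which $\alpha$ is obtained from $\phi$ by uncolouring a sparse set in $A$ and a sparse set in $H$. If $F$ is realised by a twinning $\Gamma$ with $y\in\Gamma_H\subseteq\Lambda$, then the list of this instance contains a guess that agrees with $\phi$.
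\end{lemma}

\begin{proof}
We use induction on $d$. If $d$ is small and $U(F)=\{x\}$, then $\Gamma=\{(x,y)\}$. So $\phi(x)=\phi(y)$, and the result follows. Let $d$ be large, and use the notation of the procedure. Note that $\Gamma_A\subseteq\Omega$. Call a partial colouring \emph{true} if it extends $\alpha$ and agrees with $\phi$. The holes of a true colouring form a sparse set in each copy of $G$.

\smallskip\noindent\emph{Claim 1. Let $\gamma$ be true, and let $w\in\Gamma_H$. Suppose that $N_{2\ell}(w)$ has no hole of $\gamma$, and that some vertex of $\Gamma_H$ is at distance at least $\ell$ from $w$. Then for some frame $J$ of order $\ell$ with core in $N_\ell(w)$, the set $M(J)$, formed with the context $D(\gamma)$, contains a guess that agrees with $\phi$.}

By Lemma~\ref{lem:Realise}, some twinning $\Gamma'\subseteq\Gamma$ realises a frame $J$ of order $\ell$ in $H$ with core in $N_\ell(w)$. Choose $x\in\Gamma'_A\subseteq\Omega$. Let $\alpha'$ be $\gamma$ on $A$, and $\phi$ on $H$ with $U(J)$ uncoloured. The set $U(J)$ is sparse by Lemma~\ref{lem:Frames}(a). So by induction, with the two copies exchanged, $L(J,H;\,x,\Omega,A;\,\alpha')$ contains a guess that agrees with $\phi$. Now $B$ contains $N_\ell(\Omega)$, and $\gamma=\phi$ on $N_\ell(U(J))$. Thus by (L3), this list is one of those whose union is $L^+(J)$. The restriction of the guess to $B$ therefore lies in $M(J)$.

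\smallskip\noindent\emph{Claim 2. $|\Gamma_H|<R$.}

This is clear if $\Gamma_H\subseteq N_{2\ell}(y)$. Otherwise Claim~1 applies to every $w\in\Gamma_H$ with $\gamma=\phi$. There are then no holes, so $M(J)$ contains the empty guess, which has weight $1$. Hence every vertex of $\Gamma_H$ is $D(\phi)$-suspicious, and the claim follows from (G1).

\smallskip\noindent\emph{Claim 3. In every state in which $\gamma$ is true, $|Z|\leq b$.}

Let $X$ consist of $y$, $z$, and the holes of $\gamma$ in $H$ within distance $R+2\ell$ of $z$. By sparseness, $|X|\leq2+(2R+4\ell)^6\leq\Delta^{109\ell}$. So $Y:=N_{2\ell}(X)$ has at most $\Delta^{111\ell+1}$ vertices. Consider a path as in the definition of $Z$. It starts in $Y$, and each of its internal vertices is in $Y$ or is $D(\gamma)$-suspicious. A vertex that is $D(\gamma)$-suspicious under $\gamma$ is also $D(\gamma)$-suspicious under $\phi$, since there is no hole within distance $2\ell$ of it. By (G1), the subgraph induced by these vertices has components with fewer than $R$ vertices. By considering the last vertex of the path in $Y$, we see that its end is in $Y$, or is adjacent to $Y$, or is adjacent to one of these components that is adjacent to $Y$. Hence
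\[
|Z|\;\leq\;|Y|(1+\Delta+\Delta^2R)\;\leq\;\Delta^{129\ell+4}\;\leq\;b.
\]

We now describe a run in which $\gamma$ stays true and $z$ stays in $\Gamma_H$. By Claim~3, such a run never stops without output. Suppose that the counter is $i\leq p$. Let $\Gamma^i\subseteq\Gamma$ be a twinning that realises $F_i$, and choose $y_i\in\Gamma^i_H$. Let $P$ be a path from $z$ to $y_i$ in $H[\Gamma_H]$. By Claim~2, $P$ has fewer than $R$ vertices.

If some internal vertex of $P$ is not free, let $w$ be the first one. Then $w\in Z$, there is no hole in $N_{2\ell}(w)$, and $\dist(w,y)>2\ell$. By Claim~1, there is a move (M1) at $w$ that keeps $\gamma$ true. Make this move, and replace $P$ by its subpath from $w$ to $y_i$. Since $P$ gets shorter, we eventually reach a state in which all internal vertices of $P$ are free. Then $y_i\in Z$. By induction, applied to $F_i$ and $\Gamma^i$, there is a move (M2) at $y_i$ that keeps $\gamma$ true. Make this move.

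After this has been done for $i=1,\dots,p$, the output agrees with $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Degree}]
Let $\phi$ be the colouring from Lemma~\ref{lem:Good}, and let $A$ and $H$ be disjoint copies of $G$ coloured by $\phi$. We claim:
\begin{itemize}
\item[($*$)] If $3d<\dist_G(x,y)\leq3d+3$, then no twinning contains both $(x,y)$ and a pair whose first coordinate is at distance at least $d$ from $x$.
\end{itemize}
Suppose that some twinning does. Follow a path in it from $(x,y)$, and stop as soon as one of the two coordinates is at distance $d$ from its starting point. After exchanging the coordinates if necessary, we may assume that it is the first. This path is a twinning whose second coordinates lie in $N_d(y)$. By Lemma~\ref{lem:Realise}, there is a twinning $\Gamma$ with $y\in\Gamma_H\subseteq N_d(y)$ that realises a frame $F$ of order $d$ with core in $N_d(x)$. Since $U(F)$ is sparse, Lemma~\ref{lem:Correct} shows that the list in (G2) contains $\phi|_{U(F)}$. This contradiction proves ($*$).

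The case $d=0$ of ($*$) shows that $\phi$ is distance-$2$. Suppose that $v_1,\dots,v_{2t}$ is a repetitively coloured walk that is not boring. By Lemma~\ref{lem:DistanceTwo}, $x:=v_1$ and $y:=v_{t+1}$ are distinct. Choose $d\geq0$ with $3d<\dist(x,y)\leq3d+3$. The pairs $(v_i,v_{t+i})$ for $i\in[t]$ form a twinning that contains $(x,y)$. Since $v_t$ is adjacent to $y$, we have $\dist(x,v_t)\geq3d\geq d$, contrary to ($*$). Hence $\phi$ is nonrepetitive on walks.
\end{proof}

Since $\sigma(G)$ exceeds the maximum degree of $G$ by Lemma~\ref{lem:DistanceTwo}, we obtain the following characterisation.

\begin{corollary}
A class of graphs has bounded $\sigma$ if and only if it has bounded maximum degree.
\end{corollary}

\section{Treewidth and Degree}
\label{sec:Treewidth}

Throughout this section, $G$ is a graph with treewidth at most $k\geq1$ and maximum degree at most $\Delta\geq2$. We prove the following explicit form of \eqref{eq:Treewidth}.

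\begin{theorem}
\label{thm:Treewidth}
Let $h:=2\lceil\log\Delta\rceil+2$. Then
\[
\pi(G)\leq4(k+1)h\qquad\text{and}\qquad\sigma(G)\leq14\sqrt{k+1}\,\Delta+8(k+1)h.
\]
\end{theorem}

As in \cite{BW}, the proof rests on levellings. A function $\lambda:V(G)\to\mathbb{Z}$ is a \emph{levelling} if its values on adjacent vertices differ by at most $1$. The first lemma is due to K\"undgen and Pelsmajer \cite{KP}, in the form for walks given by Bar\'at and Wood \cite{BW}.

\begin{lemma}[\cite{KP,BW}]
\label{lem:Levelling}
Given a levelling $\lambda$, the vertices can be $4$-coloured so that $\lambda(v_i)=\lambda(v_{t+i})$ whenever $v_1,\dots,v_{2t}$ is a repetitively coloured walk and $i\in[t]$.
\end{lemma}

The second is a standard separator lemma; compare \cite{RS}.

\begin{lemma}
\label{lem:Separator}
Let $Z\subseteq V(G)$ be nonempty, and let $M>0$. Then there is a set $X$, a union of fewer than $|Z|/M$ sets of size at most $k+1$, such that each component of $G-X$ has at most $M$ vertices in $Z$.
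\end{lemma}

\begin{proof}
Root a tree-decomposition of width at most $k$. While more than $M$ vertices of $Z$ remain, choose a deepest node such that the bags of its subtree contain more than $M$ of them. Add the bag of this node to $X$, and delete all vertices in the bags of its subtree. Each round deletes more than $M$ vertices of $Z$. Each component of $G-X$ either survives to the end, or is deleted in one round and lies in the subtree of one child of the node chosen in that round.
\end{proof}

Bar\'at and Wood used tree-partitions with bags of size $\Oh{k\Delta}$ \cite{DO,TPW}, and gave all vertices of a bag different colours. We follow the construction of these partitions, but keep the tree structure that is created within a bag. The result is a tree-layout, of the kind used to define treebandwidth \cite{JLP}.

\begin{lemma}
\label{lem:Layout}
There is a rooted forest on $V(G)$ and a levelling of $G$ such that:
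\begin{itemize}
\item[(a)] for every edge of $G$, one end is an ancestor of the other;
\item[(b)] every vertex has fewer than $(k+1)h$ proper ancestors in its own level.
\end{itemize}
\end{lemma}

\begin{proof}
We remove the vertices of $G$ in steps. In each step, from each component $C$ of the remaining graph we remove a nonempty set $X_C$ of at most $k+1$ vertices. In the forest, $X_C$ forms a path. Except in the first step, this path hangs from the last vertex of $X_{C'}$, where $C'$ is the component of the previous step that contains $C$. The vertices removed in steps $(j-1)h+1,\dots,jh$ form level $j$. However the sets $X_C$ are chosen, (a) and (b) hold.

At the start of level $j$, call a remaining vertex \emph{due} if it has a neighbour in level $j-1$. To obtain a levelling, it suffices to remove all due vertices during level $j$. The neighbours in level $j-1$ of a component $C$ lie in the $h$ sets removed during that level from components containing $C$. So $C$ has at most $(k+1)h\Delta$ due vertices. In each of the first $h-1$ steps of level $j$, choose $X_C$ so that each component of $C-X_C$ has at most half of the due vertices of $C$. This is possible by Lemma~\ref{lem:Separator}; if the set it gives is empty, or $C$ has no due vertex, remove any one vertex. Since $2^{h-1}\geq h\Delta$, each component then has at most $k+1$ due vertices, and the last step of the level removes them.
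\end{proof}

\begin{lemma}
\label{lem:Square}
Every set $Z\subseteq V(G)$ spans at most $\sqrt{3(k+1)}\,\Delta\,|Z|$ edges of $G^2$.
\end{lemma}

\begin{proof}
Assume $Z\neq\emptyset$, and apply Lemma~\ref{lem:Separator} with $M:=\sqrt{3(k+1)}\,\Delta$. At most $\frac12M|Z|$ edges of $G^2[Z]$ have both ends in one component of $G-X$. Every other edge has an end in $X$, or its ends have a common neighbour in $X$. There are at most $\frac32\Delta^2|X|\leq\frac32\Delta^2(k+1)|Z|/M=\frac12M|Z|$ such edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Treewidth}]
Take the forest and levelling from Lemma~\ref{lem:Layout}, and let $\phi_1$ be the $4$-colouring from Lemma~\ref{lem:Levelling}. Let $G'$ be the graph on $V(G)$ in which each vertex is joined to its proper ancestors in its own level. Let $\phi_2$ be any proper colouring of $G'$, and colour $G$ by $(\phi_1,\phi_2)$.

Consider a repetitively coloured walk $v_1,\dots,v_{2t}$. Its vertices induce a connected subgraph, so by Lemma~\ref{lem:Layout}(a) one of them is an ancestor of all the others. Say it is $v_i$ or $v_{t+i}$, where $i\in[t]$. These two vertices are in the same level by the choice of $\phi_1$, and they have the same colour under $\phi_2$. Hence $v_i=v_{t+i}$. So the colouring is nonrepetitive on paths. If $\phi_2$ is also distance-$2$, then by Lemma~\ref{lem:DistanceTwo} the colouring is nonrepetitive on walks. Thus
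\[
\pi(G)\leq4\chi(G')\qquad\text{and}\qquad\sigma(G)\leq4\chi(G'\cup G^2).
\]
Colouring greedily from the roots gives $\chi(G')\leq(k+1)h$. By Lemmas~\ref{lem:Layout}(b) and~\ref{lem:Square}, every subgraph of $G'\cup G^2$ has average degree at most $2(k+1)h-2+2\sqrt{3(k+1)}\,\Delta$. So $\chi(G'\cup G^2)\leq2(k+1)h+2\sqrt{3(k+1)}\,\Delta$, and the result follows since $8\sqrt3<14$.
\end{proof}

\section{Lower Bounds}
\label{sec:Lower}

Finally we compare our bounds with the lower bound $\sigma(G)\geq\chi(G^2)$ from Lemma~\ref{lem:DistanceTwo}. Graphs like the following are known from the degree--diameter problem for graphs of given treewidth \cite{PW}.

\begin{proposition}
\label{prop:Lower}
For all $k\geq1$ and $\Delta\geq2$, there is a graph $G$ with treewidth at most $k$ and maximum degree at most $\Delta$ such that $\sigma(G)\geq\frac18\Delta\min\{\sqrt k,\Delta\}$.
\end{proposition}

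\begin{proof}
Let $q:=\lfloor\min\{\sqrt k,\frac12(\Delta+1)\}\rfloor$, so $q\geq\frac12\min\{\sqrt k,\Delta\}$. Start with the $q^2$ cells of a $q\times q$ array as vertices. For each cell, add $\lfloor\Delta/(2q-1)\rfloor\geq\Delta/(4q)$ new vertices, each adjacent to the $2q-1$ cells in the row or column of that cell. The maximum degree is at most $\Delta$. Every edge meets a cell, so the treewidth is at most $q^2\leq k$. Any two new vertices have a common neighbour, so $\sigma(G)\geq q\Delta/4$.
\end{proof}

Theorem~\ref{thm:Treewidth} and Proposition~\ref{prop:Lower} imply:

\begin{corollary}
If $1\leq k\leq(\Delta/\log\Delta)^2$, then the maximum of $\sigma(G)$ over all graphs $G$ with treewidth at most $k$ and maximum degree at most $\Delta$ is $\Theta(\sqrt k\,\Delta)$.
\end{corollary}

For $k\leq\Delta^2$ the two bounds are within a factor $\Oh{\log\Delta}$ of each other. With no restriction on the treewidth we have $\frac18\Delta^2\leq\sigma(\Delta)\leq\Delta^{3\cdot10^7}$. We have not tried to optimise this exponent, but the proof of Theorem~\ref{thm:Degree} spends a factor $\Delta^{\Oh{\ell}}$ on each part of order $\ell$, and we do not see how to bring it down to $2$.

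\begin{open}
Is $\sigma(\Delta)=\Oh{\Delta^2}$? More generally, does every graph $G$ with treewidth $k$ and maximum degree $\Delta$ satisfy $\sigma(G)=\Oh{\Delta\min\{\sqrt k,\Delta\}}$?
\end{open}

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon. A parallel algorithmic version of the local lemma. \emph{Random Structures Algorithms} 2:367--378, 1991.

\bibitem{AGHR} N.~Alon, J.~Grytczuk, M.~Ha{\l}uszczak and O.~Riordan. Nonrepetitive colorings of graphs. \emph{Random Structures Algorithms} 21:336--346, 2002.

\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{BV} J.~Bar\'at and P.~P. Varj\'u. On square-free vertex colorings of graphs. \emph{Studia Sci. Math. Hungar.} 44:411--422, 2007.

\bibitem{BW} J.~Bar\'at and D.~R. Wood. Notes on nonrepetitive graph colouring. \emph{Electron. J. Combin.} 15:R99, 2008. arXiv:math/0509608.

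\bibitem{Beck} J.~Beck. An algorithmic approach to the Lov\'asz local lemma. I. \emph{Random Structures Algorithms} 2:343--365, 1991.

\bibitem{BLS} F.~Botler, W.~Lomenha and J.~P. de~Souza. On nonrepetitive colorings of paths and cycles. arXiv:2308.13485, 2023.

\bibitem{DO} G.~Ding and B.~Oporowski. Some results on tree decomposition of graphs. \emph{J. Graph Theory} 20:481--499, 1995.

\bibitem{DJKW} V.~Dujmovi\'c, G.~Joret, J.~Kozik and D.~R. Wood. Nonrepetitive colouring via entropy compression. \emph{Combinatorica} 36:661--686, 2016.

\bibitem{ES} P.~Erd\H{o}s and J.~Spencer. Lopsided Lov\'asz local lemma and Latin transversals. \emph{Discrete Appl. Math.} 30:151--154, 1991.

\bibitem{JLP} H.~Jacob, W.~Lochet and C.~Paul. On a tree-based variant of bandwidth and forbidding simple topological minors. arXiv:2502.11674, 2025.

\bibitem{KP} A.~K\"undgen and M.~J. Pelsmajer. Nonrepetitive colorings of graphs of bounded tree-width. \emph{Discrete Math.} 308:4473--4478, 2008.

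\bibitem{PW} G.~Pineda-Villavicencio and D.~R. Wood. The degree-diameter problem for sparse graph classes. \emph{Electron. J. Combin.} 22(2):P2.46, 2015.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. II. Algorithmic aspects of tree-width. \emph{J. Algorithms} 7:309--322, 1986.

\bibitem{Thue} A.~Thue. \"Uber unendliche Zeichenreihen. \emph{Norske Vid. Selsk. Skr. I. Mat. Nat. Kl. Christiania} 7:1--22, 1906.

\bibitem{TPW} D.~R. Wood. On tree-partition-width. \emph{European J. Combin.} 30:1245--1253, 2009.

\bibitem{Survey} D.~R. Wood. Nonrepetitive graph colouring. \emph{Electron. J. Combin.}, Dynamic Survey DS24, 2021. arXiv:2009.02001.

\end{thebibliography}

\end{document}
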